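\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{On the Limit Distributions of the LASSO, SCAD, and Thresholding
Estimators: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of P\"otscher and Leeb (2009) that
classifies the `moving parameter' limit distributions of the
hard-thresholding, LASSO, and SCAD estimators. The three finite-sample
distribution functions are shown to be instances of one formula, which
remains continuous when its parameters become infinite. The limits under
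both conservative and consistent tuning then follow by substitution.
Convergence in total variation is obtained from the same formula. Brief
self-contained proofs of the uniform convergence rate and of the
impossibility of estimating the distribution function are also given.
\end{abstract}

\section{Introduction}

The large-sample behavior of a penalized least-squares estimator depends
strongly on whether the true parameter is allowed to move with sample size.
For the LASSO of Tibshirani (1996), limit distributions under fixed
parameters and under local alternatives are due to Knight and Fu (2000). For
the smoothly clipped absolute deviation (SCAD) estimator, Fan and Li (2001)
obtained the fixed-parameter `oracle' property. Working in the Gaussian
location model, P\"otscher and Leeb (2009), henceforth PL, determined every
limit that these two estimators and the hard-thresholding estimator can have
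along arbitrary parameter sequences. This classification, which is spread
over Theorems 4--6 and 9--11 of PL, is what we take to be the main theorem
of that paper.\footnote{Results in PL are numbered as in the March 2009
version of arXiv:0711.0660.} Its most laborious part concerns the
consistently tuned SCAD estimator. There PL split the distribution into
seven components and follow them through seven ranges of a limiting
parameter, two of which require a subsequence argument. A similar analysis
is then repeated for a second scaling.

In this note we prove the whole classification without splitting the
distribution. We invert the thresholding rule, and find that for all three
estimators the cumulative distribution function (cdf) is $\Phi\circ g_n$,
where $g_n(x)-x$ is, up to sign, the minimum of two terms. The function
$g_n$ is described by four parameters, although two would suffice. The gain
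from this redundancy is that no expression $\infty-\infty$ can arise, so
that one may always pass to the limit inside the formula. For completeness
we also prove the two accompanying results of PL, on the uniform convergence
rate and on estimation of the cdf. The only general tools needed are
dominated convergence, the lemmas of Fatou and Scheff\'e, and the
Cauchy--Schwarz inequality.

The ingredients have precedents. The closest are the treatment of
soft-thresholding in PL (Theorems 10 and 18), which already works with an
explicit cdf, and the explicit cdf of the adaptive LASSO in P\"otscher and
Schneider (2009). Our contribution is a formula of this kind that covers SCAD
and hard-thresholding as well, and that is valid in every limiting regime.
Finding a cdf by inverting a monotone estimating equation is a classical
device; see Huber (1964). The optimality conditions of the LASSO are used in
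a related way by Zhou (2014) and by Ewald and Schneider (2020). The function
in Lemma \ref{inv} below is the identity plus the derivative of the penalty,
which is familiar from Fan and Li (2001) and Antoniadis and Fan (2001).
P\"otscher and Schneider (2011) extend the results of PL on hard- and
soft-thresholding to many regressors and unknown variance, but do not
revisit SCAD.

Section \ref{model} defines and inverts the estimators, and Section
\ref{rate} disposes of the convergence rate. The main theorem is proved in
Section \ref{dist}, which uses only Lemma \ref{inv}. Estimation of the cdf
is taken up in Section \ref{imp}, and Section \ref{concl} sums up. Scaling
by the inverse of the threshold is treated in the appendix.

\section{The Model and the Thresholding Rules\label{model}}

Under $P_{n,\theta}$, let $y_1,\ldots,y_n$ be a random sample from
$N(\theta,1)$ with mean $\bar y$. Then $Z=n^{1/2}(\bar y-\theta)$ has the
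standard normal cdf $\Phi$ and density $\phi$. We write
$\Rb=[-\infty,\infty]$, $z_+=\max\{z,0\}$, and $\delta_z$ for pointmass at
$z$, and we set $\Phi(-\infty)=0$ and $\Phi(\infty)=1$.

Given a threshold $\eta_n>0$, each estimator has the form
$\hat\theta=\eta_nT(\bar y/\eta_n)$, where $T$ is odd and vanishes on
$[-1,1]$. We list $T(y)$ for $y>1$, and attach two constants $b$ and
$\kappa$ to each rule.

\begin{enumerate}
\item Hard-thresholding, $\hat\theta_H$: here $T(y)=y$, and
$(b,\kappa)=(1,1)$.

\item Soft-thresholding (the LASSO), $\hat\theta_S$: here $T(y)=y-1$, and
$(b,\kappa)=(\infty,1)$.

\item SCAD with parameter $a>2$, $\hat\theta_{SCAD}$: here
\[
T(y)=\begin{cases}
y-1 & \text{if } 1<y\le 2,\\
\{(a-1)y-a\}/(a-2) & \text{if } 2<y\le a,\\
y & \text{if } y>a,
\end{cases}
\]
and $(b,\kappa)=(a,1/(a-1))$.
\end{enumerate}

Unless one of them is named, $\hat\theta$ may be any of the three. In each
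case $\kappa b\ge1$ and $|T(y)-y|\le1$.

\begin{lemma}\label{inv}
Let $h(u)=u+\min\{1,\kappa(b-u)_+\}$. For $u\ge0$ and $y\in\R$,
\[
T(y)\le u\quad\Longleftrightarrow\quad y\le h(u).
\]
\end{lemma}

\begin{proof}
For hard- and soft-thresholding, $h(u)$ equals $\max\{u,1\}$ and $u+1$,
respectively, and the claim is immediate. For SCAD, the graph of $h$ joins
$(0,1)$, $(1,2)$, $(a,a)$ by line segments, the graph of $T$ on $[1,\infty)$
so joins $(1,0)$, $(2,1)$, $(a,a)$, and both then follow the diagonal. These
increasing functions are thus inverse to each other, which settles $y\ge1$.
For $y<1$ both inequalities hold.
\end{proof}

\section{Uniform consistency and uniform convergence rate\label{rate}}

The next result contains Theorem 2 of PL. It uses only the inequality
$|T(y)-y|\le1$, an instance of the bounded shrinkage property of Johnstone
and Silverman (2004).

\begin{theorem}\label{unif}
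Let $a_n=\min\{n^{1/2},\eta_n^{-1}\}$. For all $n$, $\theta$,
$\varepsilon>0$, and $M>0$,
\begin{align*}
P_{n,\theta}(|\hat\theta-\theta|>\varepsilon)
 &\le2\Phi(n^{1/2}(\eta_n-\varepsilon)),\\
P_{n,\theta}(a_n|\hat\theta-\theta|>M)&\le2\Phi(1-M).
\end{align*}
If $\eta_n\to0$, the first probability thus tends to zero exponentially
fast, uniformly in $\theta$, and $\hat\theta$ is uniformly $a_n$-consistent.
\end{theorem}

\begin{proof}
We have $|\hat\theta-\theta|\le n^{-1/2}|Z|+\eta_n\le(|Z|+1)/a_n$.
\end{proof}

If $n^{1/2}\eta_n\to\infty$, the rate $\eta_n$ cannot be improved: at
$\theta=\eta_n/2$ the event $\{\hat\theta=0\}$ contains
$\{|Z|\le n^{1/2}\eta_n/2\}$, whose probability tends to one.

\section{The distributions of the three estimators\label{dist}}

\subsection{A finite-sample formula}

Let $F_{n,\theta}$ be the cdf of $n^{1/2}(\hat\theta-\theta)$ under
$P_{n,\theta}$. Set
\[
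e_n=n^{1/2}\eta_n,\qquad \nu_n=n^{1/2}\theta,\qquad
R_n=be_n-\nu_n,\qquad L_n=be_n+\nu_n,
\]
so that $R_n=L_n=\infty$ for soft-thresholding, and define
\begin{equation}\label{g}
g_n(x)=\begin{cases}
x+\min\{e_n,\kappa(R_n-x)_+\} & \text{if } x\ge-\nu_n,\\
x-\min\{e_n,\kappa(L_n+x)_+\} & \text{if } x<-\nu_n.
\end{cases}
\end{equation}

\begin{proposition}\label{cdf}
$F_{n,\theta}(x)=\Phi(g_n(x))$ for every $x\in\R$.
\end{proposition}

\begin{proof}
With $Y=(Z+\nu_n)/e_n$ and $u=(x+\nu_n)/e_n$, we have
$F_{n,\theta}(x)=P_{n,\theta}(T(Y)\le u)$. If $u\ge0$, Lemma \ref{inv} gives
\[
\{T(Y)\le u\}=\{Y\le h(u)\}=\{Z\le g_n(x)\}.
\]
If $u<0$, the lemma and the oddness of $T$ give
\[
\{T(Y)<u\}=\{Y<-h(-u)\}=\{Z<g_n(x)\}.
\]
Hence $F_{n,\theta}(x-)=\Phi(g_n(x))$ on $(-\infty,-\nu_n)$. As $g_n$ is
continuous there, so is $F_{n,\theta}$, and the claim follows.
\end{proof}

The function $g_n$ is piecewise linear. Its only discontinuity is at
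$-\nu_n$, where it jumps from $-\nu_n-e_n$ to $-\nu_n+e_n$ because
$\kappa b\ge1$. Thus $F_{n,\theta}$ consists of one atom and the density
$f_n=\phi(g_n)g_n'$. Written out, it is the cdf of $Q_{e_n,\nu_n}$, where
\[
dQ_{e,\nu}(x)=\{\Phi(-\nu+e)-\Phi(-\nu-e)\}\,d\delta_{-\nu}(x)+q(x)\,dx.
\]
Here, with $s=\sign(x+\nu)$, the density $q(x)$ is
$\phi(x)\one(|x+\nu|>e)$ for hard-thresholding, $\phi(x+se)$ for
soft-thresholding, and
\[
q(x)=\begin{cases}
\phi(x+se) & \text{if } |x+\nu|\le e,\\
\frac{a-2}{a-1}\,\phi\Big(\frac{(a-2)x-\nu+sae}{a-1}\Big)
 & \text{if } e<|x+\nu|\le ae,\\
\phi(x) & \text{if } |x+\nu|>ae
\end{cases}
\]
for SCAD. [These are the formulae of PL. We list them only so that the
statements below can be compared with theirs.]

\subsection{Limit distributions}

From now on the four parameters in (\ref{g}) are evaluated along a sequence
$\theta=\theta_n$. The condition $\eta_n\to0$ imposed in PL will not be
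needed.

\begin{theorem}\label{main}
Suppose $(e_n,\nu_n,R_n,L_n)\to(e,\nu,R,L)$ in $\Rb^4$. Define
$g:\R\to\Rb$ by deleting the subscripts in (\ref{g}).
\begin{enumerate}
\item $F_{n,\theta_n}(x)\to\Phi(g(x))$ for every real $x\ne-\nu$.

\item If $g$ is real-valued, then $f_n\to f=\phi(g)g'$ almost everywhere.
If, moreover, $g$ maps $\R$ continuously onto $\R$, then $F_{n,\theta_n}$
converges to $\Phi\circ g$ in total variation.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x\ne-\nu$, the same line of (\ref{g}) eventually defines both $g_n(x)$
and $g(x)$. Adding a real number, changing sign, multiplying by $\kappa$,
and taking minima or positive parts are continuous operations on $\Rb$.
Hence $g_n(x)\to g(x)$, which proves part 1.

For part 2, let $d_n(x)$ be $\kappa(R_n-x)$ or $\kappa(L_n+x)$, according to
which line of (\ref{g}) applies, and define $d(x)$ likewise. Almost
everywhere,
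\[
g_n'(x)=1-\kappa\one(0<d_n(x)<e_n),\qquad
g'(x)=1-\kappa\one(0<d(x)<e).
\]
The indicators converge unless $x=-\nu$ or $d(x)\in\{0,e\}$. This excludes
only finitely many $x$, since $d$ takes each real value at most twice, and
since $d(x)=e=\infty$ would make $g(x)$ infinite. So $f_n\to f$ almost
everywhere. If $g$ is continuous and onto, then $f$ is a probability
density. Every Borel set then has probability at least
$\int_Bf-\int(f-f_n)_+$ under $F_{n,\theta_n}$, where $B$ denotes the set.
Applying this also to complements bounds the total variation distance by
$\int(f-f_n)_+$, which tends to zero by dominated convergence.
\end{proof}

Because $\Rb^4$ is compact, Theorem \ref{main} accounts for all accumulation
points of $F_{n,\theta_n}$, whatever $\theta_n$ and $\eta_n$ may be. It
remains to insert the values of $(e,\nu,R,L)$ that arise under the
hypotheses of PL.

\subsubsection{Conservative tuning}

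The following statement comprises Theorems 4--6 and Remark 7 of PL.

\begin{theorem}\label{conserv}
Suppose $n^{1/2}\eta_n\to e<\infty$ and $n^{1/2}\theta_n\to\nu\in\Rb$.
\begin{enumerate}
\item If $e>0$ and $|\nu|<\infty$, then $F_{n,\theta_n}$ converges weakly to
$Q_{e,\nu}$. It does so in total variation if $n^{1/2}\theta_n=\nu$ for all
$n$.

\item If $e=0$ or $|\nu|=\infty$, then $F_{n,\theta_n}$ converges in total
variation. The limit is $N(0,1)$ for hard-thresholding and SCAD, and
$N(-\sign(\nu)e,1)$ for soft-thresholding.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} applies with $(R,L)=(be-\nu,be+\nu)$ if $b<\infty$, and
with $R=L=\infty$ otherwise. In part 1, $\Phi\circ g$ is therefore the cdf
of $Q_{e,\nu}$. If $\nu_n=\nu$ for all $n$, the densities with respect to
Lebesgue measure plus $\delta_{-\nu}$ converge almost everywhere, and
Scheff\'e's lemma applies. In part 2, $g(x)=x$ if $b<\infty$, and
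$g(x)=x+\sign(\nu)e$ otherwise.
\end{proof}

\subsubsection{Consistent tuning}

We say that the mass concentrates at $-\nu\in\Rb$ if
$F_{n,\theta_n}(x)\to\one(x>-\nu)$ for every real $x\ne-\nu$. This is weak
convergence to $\delta_{-\nu}$ when $\nu$ is finite, and escape of all mass
to $-\nu$ when it is not. The following statement comprises Theorems 9--11
of PL.

\begin{theorem}\label{consist}
Suppose $n^{1/2}\eta_n\to\infty$ and $n^{1/2}\theta_n\to\nu\in\Rb$. For
soft-thresholding, the mass concentrates at $-\nu$. For hard-thresholding
($b=1$) and SCAD ($b=a$), suppose also that $\theta_n/\eta_n\to\zeta\in\Rb$,
and put $\sigma=\sign(\zeta)$.
\begin{enumerate}
\item If $|\zeta|<b$, the mass concentrates at $-\nu$.

\item If $|\zeta|=b$ and $n^{1/2}(b\eta_n-\sigma\theta_n)\to r\in\Rb$, then
\begin{equation}\label{bd}
F_{n,\theta_n}(x)\to\Phi\big(x+\sigma\kappa(r-\sigma x)_+\big)
\qquad\text{for every }x\in\R.
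\end{equation}
For $r=\infty$ the mass concentrates at $-\nu$, and for $r=-\infty$ there is
convergence to $N(0,1)$ in total variation. For hard-thresholding the limit
equals
\begin{equation}\label{bdH}
\Phi(r)\one(\sigma=1)+\int_{-\infty}^x\phi(u)\one(\sigma u>r)\,du.
\end{equation}
For SCAD and real $r$, the convergence is in total variation and the limit
has density
\begin{equation}\label{bdS}
\frac{a-2}{a-1}\,\phi\Big(\frac{(a-2)x+\sigma r}{a-1}\Big)\one(\sigma x\le r)
+\phi(x)\one(\sigma x>r).
\end{equation}

\item If $|\zeta|>b$, there is convergence to $N(0,1)$ in total variation.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem \ref{main} with $e=\infty$, noting that
\[
R_n=e_n(b-\theta_n/\eta_n),\qquad L_n=e_n(b+\theta_n/\eta_n).
\]
For soft-thresholding and in part 1 we get $R=L=\infty$. Then $g$ is
$\infty$ to the right of $-\nu$ and $-\infty$ to the left, as required.

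In parts 2 and 3, the triple $(\nu,R,L)$ is $(\infty,r,\infty)$ if
$\sigma=1$ and $(-\infty,\infty,r)$ if $\sigma=-1$, where $r=-\infty$ in
part 3. Hence $g(x)=x+\sigma\kappa(r-\sigma x)_+$, which gives (\ref{bd}).
If $r=\infty$, then $g\equiv\nu$. If $r=-\infty$, then $g$ is the identity.
For SCAD and real $r$, $g$ is continuous with positive slopes $1-\kappa$ and
$1$, and $\phi(g)g'$ is (\ref{bdS}). In the last two cases $g$ maps $\R$
continuously onto $\R$, so the convergence is in total variation. Finally,
for hard-thresholding $g(x)$ is $\max\{x,r\}$ if $\sigma=1$ and
$\min\{x,-r\}$ if $\sigma=-1$, which gives (\ref{bdH}).
\end{proof}

\begin{remark}\normalfont
For SCAD, the values $|\zeta|=1$ and $|\zeta|=2$ need separate arguments in
PL but do not appear above. At these values mass passes from one component
of the distribution to another, while the limit of the sum is unaffected.
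Working with the cdf makes it unnecessary to track this exchange.
\end{remark}

\section{Impossibility results for estimating the cdf\label{imp}}

We next prove Theorems 15 and 16 of PL. The idea, namely to set a jump of
the estimand against the closeness of the underlying measures, is theirs and
goes back to Leeb and P\"otscher (2006). We read the jump off (\ref{g}), and
replace the general lower-bound lemmas of the latter paper by one
application of Fatou's lemma.

Fix $t\in\R$ and $c>|t|$, and put $p_n^{\pm}=\Phi(t\pm e_n)$. For an
estimator $\hat F_n$ of $F_{n,\theta}(t)$, let
\[
W_n(\varepsilon)=\sup_{|\theta|<c/n^{1/2}}
P_{n,\theta}\big(|\hat F_n-F_{n,\theta}(t)|>\varepsilon\big).
\]
[Randomized estimators are allowed. The sample then includes an independent
auxiliary variable whose law is free of $\theta$.]

\begin{theorem}\label{imposs}
\begin{enumerate}
\item For every $n$, every estimator, and every
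$\varepsilon<(p_n^+-p_n^-)/2$, we have $W_n(\varepsilon)\ge1/2$.

\item Suppose $e_n\to e\in[0,\infty]$ and
$\varepsilon<(\Phi(t+e)-\Phi(t-e))/2$. Then
$\liminf_n\inf_{\hat F_n}W_n(\varepsilon)\ge1/2$. If
$\hat F_n-F_{n,0}(t)\to0$ in $P_{n,0}$-probability, and so in particular if
$\hat F_n$ is consistent, then $W_n(\varepsilon)\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\theta^*=-t/n^{1/2}$, so that $|\theta^*|<c/n^{1/2}$. By Proposition
\ref{cdf} and $\kappa b\ge1$, the value $F_{n,\theta}(t)$ tends to $p_n^+$
as $\theta\downarrow\theta^*$ and to $p_n^-$ as $\theta\uparrow\theta^*$.
The likelihood ratio
$dP_{n,\theta}/dP_{n,0}=\exp(n\theta\bar y-n\theta^2/2)$ is continuous in
$\theta$, and the inequality defining $W_n$ is strict. Fatou's lemma
therefore gives, for either sign,
\begin{equation}\label{fatou}
W_n(\varepsilon)\ge P_{n,\theta^*}\big(|\hat F_n-p_n^{\pm}|>\varepsilon\big).
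\end{equation}
If $2\varepsilon<p_n^+-p_n^-$, the two events in (\ref{fatou}) cover the
sample space. This proves part 1, and with it the first claim of part 2.

For the last claim, choose $p_n\in\{p_n^-,p_n^+\}$ at distance at least
$(p_n^+-p_n^-)/2$ from $F_{n,0}(t)$, and let
$A_n=\{|\hat F_n-p_n|\le\varepsilon\}$. Since $(p_n^+-p_n^-)/2-\varepsilon$
has a positive limit, the hypothesis gives $P_{n,0}(A_n)\to0$. By the
Cauchy--Schwarz inequality,
\[
P_{n,\theta^*}(A_n)\le\exp(t^2/2)\,P_{n,0}(A_n)^{1/2}\to0,
\]
and (\ref{fatou}) finishes the proof.
\end{proof}

\begin{remark}\normalfont
The range of $\varepsilon$ in part 1 cannot be enlarged. Indeed, (\ref{g})
shows that $p_n^-\le F_{n,\theta}(t)\le p_n^+$ for all $\theta$, so the
constant estimator $(p_n^++p_n^-)/2$ never errs by more than
$(p_n^+-p_n^-)/2$.
\end{remark}

\section{Conclusion\label{concl}}

The six limit theorems of PL under $n^{1/2}$-scaling follow from the
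identity $F_{n,\theta}=\Phi\circ g_n$ and the continuity of (\ref{g}) in its
four parameters. The choice of estimator enters only through $b$ and
$\kappa$, and the tuning only through the limits that are inserted. The jump
of $g_n$ produces the atom of the distribution when viewed as a function of
$x$, and the impossibility results when viewed as a function of $\theta$.

\appendix

\section{Appendix}

Let $G_{n,\theta}$ be the cdf of $\eta_n^{-1}(\hat\theta-\theta)$, and put
$m(y)=T(y)-y$. For hard-thresholding, soft-thresholding, and SCAD,
respectively, $m(y)$ equals
\[
-y\one(|y|\le1),\qquad -\sign(y)\min\{|y|,1\},\qquad
-\sign(y)\min\Big\{|y|,1,\frac{(a-|y|)_+}{a-2}\Big\}.
\]
We extend $m$ to $\Rb$ by its limits. It is then continuous everywhere,
except at $\pm1$ for hard-thresholding. The following statement comprises
Theorems 17--19 of PL.

\begin{theorem}\label{resc}
Suppose $n^{1/2}\eta_n\to\infty$ and $\theta_n/\eta_n\to\zeta\in\Rb$. If $m$
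is continuous at $\zeta$, then $G_{n,\theta_n}$ converges weakly to
$\delta_{m(\zeta)}$. For hard-thresholding with $|\zeta|=1$ and
$r_n=n^{1/2}(\eta_n-\zeta\theta_n)\to r\in\Rb$, the weak limit is
$\Phi(r)\delta_{-\zeta}+(1-\Phi(r))\delta_0$.
\end{theorem}

\begin{proof}
Use one standard normal variable $Z$ for all $n$, and let
$Y_n=\theta_n/\eta_n+Z/e_n$. Then $G_{n,\theta_n}$ is the cdf of
$m(Y_n)+Z/e_n$, and $Y_n\to\zeta$ pointwise. This proves the first claim. In
the second case, eventually $|Y_n|-1=\zeta Y_n-1=(\zeta Z-r_n)/e_n$. Hence
$m(Y_n)\to-\zeta\one(\zeta Z<r)$ outside the null event $\{\zeta Z=r\}$.
\end{proof}

Theorem 20 of PL follows by the change of scale used there. Since
$G_{n,\theta}(t)=F_{n,\theta}(e_nt)$, part 1 of Theorem \ref{imposs}, with
$(e_nt,e_nc)$ in place of $(t,c)$, shows that every estimator $\hat G_n$
satisfies
\[
\sup_{|\theta|<c\eta_n}
P_{n,\theta}\big(|\hat G_n-G_{n,\theta}(t)|>\varepsilon\big)\ge1/2
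\]
whenever $c>|t|$ and $\varepsilon<\{\Phi(e_n(t+1))-\Phi(e_n(t-1))\}/2$. As
$e_n\to\infty$, this bound on $\varepsilon$ tends to $1/2$ if $|t|<1$ and to
$1/4$ if $|t|=1$.

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Antoniadis, A. \& J. Fan (2001): Regularization of wavelet approximations.
\emph{Journal of the American Statistical Association} 96, 939--967.

Ewald, K. \& U. Schneider (2020): On the distribution, model selection
properties and uniqueness of the Lasso estimator in low and high dimensions.
\emph{Electronic Journal of Statistics} 14, 944--969.

Fan, J. \& R. Li (2001): Variable selection via nonconcave penalized
likelihood and its oracle properties. \emph{Journal of the American
Statistical Association} 96, 1348--1360.

Huber, P.~J. (1964): Robust estimation of a location parameter. \emph{Annals
of Mathematical Statistics} 35, 73--101.

Johnstone, I.~M. \& B.~W. Silverman (2004): Needles and straw in haystacks:
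Empirical Bayes estimates of possibly sparse sequences. \emph{Annals of
Statistics} 32, 1594--1649.

Knight, K. \& W. Fu (2000): Asymptotics for lasso-type estimators.
\emph{Annals of Statistics} 28, 1356--1378.

Leeb, H. \& B.~M. P\"otscher (2006): Performance limits for estimators of
the risk or distribution of shrinkage-type estimators, and some general
lower risk-bound results. \emph{Econometric Theory} 22, 69--97.

P\"otscher, B.~M. \& H. Leeb (2009): On the distribution of penalized
maximum likelihood estimators: The LASSO, SCAD, and thresholding.
\emph{Journal of Multivariate Analysis} 100, 2065--2082.

P\"otscher, B.~M. \& U. Schneider (2009): On the distribution of the
adaptive LASSO estimator. \emph{Journal of Statistical Planning and
Inference} 139, 2775--2790.

P\"otscher, B.~M. \& U. Schneider (2011): Distributional results for
thresholding estimators in high-dimensional Gaussian regression models.
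\emph{Electronic Journal of Statistics} 5, 1876--1934.

Tibshirani, R. (1996): Regression shrinkage and selection via the lasso.
\emph{Journal of the Royal Statistical Society Series B} 58, 267--288.

Zhou, Q. (2014): Monte Carlo simulation for Lasso-type problems by estimator
augmentation. \emph{Journal of the American Statistical Association} 109,
1495--1516.

\end{document}
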